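\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\NN{\mathcal{N}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Ordinary cliques in planar point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a set of $n$ points in the real plane with boundedly many on any line, and let $\omega(P)$ be the largest number of points of $P$ that pairwise span ordinary lines. Erd\H{o}s asked how many ordinary lines force $\omega(P)\geq r$. The answer was known to lie between $n^2/12-O(n)$ and the size of the Tur\'an graph with $r-1$ parts. We show that the density of the Tur\'an graph with $r-2$ parts is attained with $\omega(P)<r$, even with no four points collinear, and that the density for $r-1$ parts cannot be approached. Thus the least possible value of $\omega(P)$ at the $s$-part Tur\'an density is exactly $s+1$. We also prove that if $\omega(P)<r$, then all but $o(n)$ points of $P$ lie on $r-2$ cubic curves, and that $r-2$ is best possible. The exact position of Erd\H{o}s's threshold between the two Tur\'an densities is left open.
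\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a finite subset of $\R^2$. A line is \emph{ordinary} if it contains exactly two points of $P$, and we then call these two points an \emph{ordinary pair}. We write $t(P)$ for the number of ordinary lines. An \emph{ordinary clique} is a subset of $P$ in which any two distinct points form an ordinary pair, and we set
$$\omega(P):=\max\{|B|: B\subseteq P \hbox{ is an ordinary clique}\}.$$
These notions are projectively invariant, so we may equally work in the real projective plane. We study large sets for which both $\omega(P)$ and the number of points on a line are bounded.

The basic examples come from cubic curves. The smooth real points of an irreducible real cubic form an abelian group, with a real flex as origin, in which three points are cut out by a line exactly when they sum to zero. The group is $\R/\Z$ or $\R/\Z\times\Z/2\Z$ if the cubic is smooth. It is $\R/\Z$ if the cubic is \emph{acnodal} (has a node with non-real tangents), and $\R$ or $\R\times\Z/2\Z$ otherwise; see \cite[Section 2]{gt}. In a finite subgroup the only ordinary pairs are the \emph{tangent pairs} $\{x,-2x\}$, and these form a triangle only if there is an element of order $9$. So there are large sets with no four points collinear and $\omega(P)=2$; in dual form such examples go back to F\"uredi and Pal\'asti \cite{fp}.

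Alexeev, Putterman, Sawhney, Sellke and Valiant \cite{apssv} found that deleting a subgroup of index $7$ creates $n^2/12-O(n)$ ordinary lines without creating an ordinary triangle. A variant of their construction does somewhat better.

\begin{proposition}[Three cosets out of four]\label{ninth}
Let $N$ be even and not divisible by $3$. Then there is a set $P$ of $n=3N$ points, no four collinear, with $\omega(P)=2$ and $t(P)\geq n^2/9$.
\end{proposition}

\begin{proof}
Take a subgroup $G\cong\Z/2N\Z\times\Z/2\Z$ of a smooth cubic with two real components. Let $P$ be the union of the cosets $A_0:=2G$, $A_1:=(0,1)+2G$ and $A_2:=(1,1)+2G$. The ordinary pairs are the $N^2$ pairs between $A_1$ and $A_2$, together with the tangent pairs $\{x,-2x\}$, for which $-2x\in A_0$.

An ordinary triangle containing $x\in A_1$ and $y\in A_2$ would require $2x=2y$. This is impossible, because $x-y$ has odd first coordinate and $N$ is even. A triangle of tangent pairs would require an element of order $9$.
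\end{proof}

Our first theorem says that cubics are unavoidable, and determines how many can occur.

\begin{theorem}[Small $\omega$ implies covering by cubics]\label{main}
Let $r\geq3$, $k\geq4$ and $\eps>0$, and let $n$ be sufficiently large depending on $r,k,\eps$. Let $P$ be a set of $n$ points with no $k$ collinear and $\omega(P)<r$. Then all but at most $\eps n$ points of $P$ lie on a union of at most $r-2$ irreducible cubics, each of which is smooth or acnodal.
\end{theorem}

Theorem \ref{lower} below shows that $r-2$ cannot be decreased.

A cover by $r-1$ cubics follows quickly from the structure theorem for collinear triples in the recent preprint \cite{ct}, which we quote as Theorem \ref{triples}. To go further one has to understand the tangent pairs. A subgroup contributes two points to an ordinary clique rather than one, so one might guess that only about $r/2$ cubics can occur. This is false, because the points of a second cubic can lie on \emph{all} the tangent lines of the first, so that its tangent pairs are no longer ordinary. We show that this happens only for acnodal cubics, and that it always increases a certain real parameter of the curve. Some cubic therefore keeps its tangent pairs, although that single cubic may destroy the tangent pairs of all the others.

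\subsection{A question of Erd\H{o}s}

For $r\geq3$ and $k\geq4$, let $F_{r,k}(n)$ be the maximum of $t(P)$ over sets $P$ of $n$ points with no $k$ collinear and $\omega(P)<r$. The following is from \cite{erdos}.

\begin{question}\label{quest}
How large is $F_{r,k}(n)$ for fixed $r$ and $k$?
\end{question}

Write
$$\tau(s):=\frac12\left(1-\frac1s\right),$$
so that for an integer $s$ the Tur\'an graph with $s$ parts has $\tau(s)n^2-O_s(1)$ edges. Tur\'an's theorem gives $F_{r,k}(n)\leq\tau(r-1)n^2$. Erd\H{o}s suggested that $F_{r,k}(n)=o(n^2)$, and this was refuted in \cite{apssv} by the bound $F_{r,k}(n)\geq n^2/12-O(n)$. We know of no earlier improvement of either estimate. We improve both.

\begin{theorem}[Lower bound]\label{lower}
Let $r\geq3$. For all $n$ in an infinite arithmetic progression depending on $r$, there is a set $P$ of $n$ points, no four collinear, with $\omega(P)<r$ and
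$$t(P)\geq\tau(r-2)n^2-O_r(n^{11/6}).$$
The set $P$ is divided equally among $r-2$ distinct acnodal cubics.
\end{theorem}

\begin{theorem}[Upper bound]\label{upper}
For fixed $r\geq3$ and $k\geq4$ one has
$$F_{r,k}(n)\leq\left(\tau\left(r-\tfrac{10}9\right)+o(1)\right)n^2.$$
\end{theorem}

Theorem \ref{upper}, like Theorem \ref{main}, relies on \cite{ct}; the lower bounds do not. Taking $r=s+1$ in Theorem \ref{upper} and $r=s+2$ in Theorem \ref{lower}, we obtain the exact clique size forced by a range of densities ending at each Tur\'an density.

\begin{corollary}\label{exact}
Let $s\geq2$ and $k\geq4$ be integers, and let $\tau(s-\frac19)<c<\tau(s)$. Every sufficiently large set $P$ with no $k$ points collinear and $t(P)\geq c|P|^2$ has $\omega(P)\geq s+1$, and equality holds for arbitrarily large such sets.
\end{corollary}

For an abstract graph, the same density forces a clique of size $s$ only. Together with Remark \ref{alln}, the two theorems also give
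$$F_{r,k}(n)=\left(\frac12-\frac1{2r}+O\left(\frac1{r^2}\right)\right)n^2$$
for all $n$ sufficiently large depending on $r,k$, with an absolute implied constant.

These results fall short of an asymptotic formula for each fixed $r$. We do not determine $\limsup_n F_{r,k}(n)/n^2$, nor do we show that the limit exists. For $r=3$, for instance, they place the upper limit in $[1/9,4/17]$, in place of $[1/12,1/4]$.

We prove Theorems \ref{main} and \ref{upper} in Sections \ref{ns-sec}--\ref{main-sec}, and Theorem \ref{lower} in Section \ref{lower-sec}.

\section{Nonstandard analysis formulation}\label{ns-sec}

Fix $r\geq3$ and $k\geq4$. Let $P$ be an ultraproduct, along a non-principal ultrafilter, of finite planar sets whose sizes tend to infinity, each having no $k$ collinear points and no ordinary clique of size $r$. Its cardinality $n$ is an unbounded nonstandard integer. In this section and in Section \ref{main-sec}, sets and curves are internal unless stated otherwise. We write $X\ll Y$, $Y\gg X$ or $X=O(Y)$ when $X/Y$ is bounded, and $X=o(Y)$ when it is infinitesimal.

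Let $\mu$ and $\mu^2$ be the Loeb measures \cite{loeb} attached to normalised counting measure on $P$ and $P\times P$. They satisfy Fubini's theorem, and every measurable set of positive measure has an internal subset of positive measure. Let $\NN\subseteq P\times P$ consist of the pairs that are not ordinary, including the diagonal. We shall prove the following statement.

\begin{theorem}\label{main-ns}
Almost every point of $P$ lies on a union of at most $r-2$ irreducible cubics, each smooth or acnodal. Furthermore,
$$\mu^2(\NN)\geq\frac1{r-10/9}.$$
\end{theorem}

Since $2t(P)=n^2-|\NN|$, applying this to the ultraproduct of a sequence of counterexamples proves Theorems \ref{main} and \ref{upper}.

The following result is our starting point.

\begin{theorem}[Collinear triples {\cite{ct}}]\label{triples}
For every $k\geq4$ and $\delta>0$ there is $c>0$ such that the following holds for all large $N$. Let $\mathcal T$ be a family of at least $\delta N^2$ collinear triples, on distinct lines, in a set of $N$ points of $\R^2$ with no $k$ collinear. Then one irreducible cubic contains at least $cN^2$ of the triples in $\mathcal T$.
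\end{theorem}

The bound on ordinary cliques enters through the next lemma. It and the proof of Lemma \ref{wander} are adapted from the pigeonhole and wandering-set arguments of Tao and Vu \cite[Section 2]{tv}.

\begin{lemma}[Pigeonhole principle]\label{pigeon}
If $X_1,\dots,X_r\subseteq P$ have positive measure, then for some $i<j$ one has
$$\mu^2(\NN\cap(X_i\times X_j))\geq r^{-2}\mu(X_i)\mu(X_j).$$
\end{lemma}

\begin{proof}
Every tuple in $X_1\times\dots\times X_r$ has a pair of coordinates in $\NN$. Apply the union bound.
\end{proof}

Call an irreducible real cubic \emph{heavy} if it meets $P$ in a set of positive measure. Distinct irreducible cubics share at most nine points, so there are at most countably many heavy cubics.

\begin{lemma}[Reduction to cubics]\label{local}
The heavy cubics can be listed as $C_1,\dots,C_m$ with $1\leq m\leq r-1$. If $A_i$ is the set of points of $P$ that are smooth points of $C_i$, then:
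\begin{itemize}
\item[(i)] $P\setminus(A_1\cup\dots\cup A_m)$ is null.
\item[(ii)] For $i\neq j$, almost every pair in $A_i\times A_j$ is ordinary.
\item[(iii)] For almost every $(x,y)\in\NN\cap(A_i\times A_i)$, one has $-x-y\in A_i$ in the group of $C_i$.
\end{itemize}
\end{lemma}

\begin{proof}
We claim that almost every pair in $\NN$ extends to a collinear triple of $P$ contained in a heavy cubic. The pairs that do not extend form a measurable, possibly external, set. If it has positive measure, pass to an internal subset of positive measure avoiding the diagonal. Each line carries at most $k^2$ of its pairs. Keeping one pair on each such line and adjoining a third point gives $\gg n^2$ triples on distinct lines. By Theorem \ref{triples}, one irreducible cubic contains $\gg n^2$ of them. This cubic is heavy, a contradiction.

By the claim and Lemma \ref{pigeon}, no set of positive measure avoids all the heavy cubics. The claim also shows that almost all pairs from two different heavy cubics are ordinary, so Lemma \ref{pigeon} rules out $r$ heavy cubics. This gives (i) and (ii). Part (iii) follows from the claim as well, since a line meeting a cubic in three distinct points misses its singular locus.
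\end{proof}

\begin{lemma}[The groups are compact]\label{wander}
Each $C_i$ is smooth or acnodal.
\end{lemma}

\begin{proof}
Suppose not, and put $A:=A_i$. The group of $C_i$ then has a homomorphism $\pi$ to ${}^*\R$ that is at most two-to-one.

By Lemmas \ref{pigeon} and \ref{local}(iii), the equation $x+y+z=0$ has $\gg n^2$ solutions in $A$. In any solution the two largest values of $|\pi|$ are within a factor of two, and two entries determine the third. Hence there is an interval $I=\pm[a,2a]$, with $a>0$, such that $A\cap\pi^{-1}(I)$ has positive measure. For standard $j\geq0$ put
$$X_j:=A\cap\pi^{-1}((-2)^jI),\qquad Y_j:=\{x\in A:2^{j-1}a\leq|\pi(x)|\leq2^{j+2}a\}.$$
If $\mu(X_j)>0$, the same two lemmas give $\gg n^2$ pairs $x,y\in X_j$ with $-x-y\in X_{j+1}$, and so $\mu(X_{j+1})>0$. Thus every $X_j$ has positive measure. On the other hand the sets $Y_j$ have bounded overlap, so $\mu(Y_j)\to0$.

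If $j\geq h+2$, $x\in X_h$, $y\in X_j$ and $-x-y\in A$, then $-x-y\in Y_j$. Therefore
$$\mu^2(\NN\cap(X_h\times X_j))\leq\mu(Y_j)\mu(X_j).$$
Choose $j_1<\dots<j_r$, with gaps of at least two, so that $\mu(Y_{j_q})<r^{-2}\mu(X_{j_p})$ whenever $p<q$. The sets $X_{j_1},\dots,X_{j_r}$ contradict Lemma \ref{pigeon}.
\end{proof}

\section{Tangent lines of cubics}\label{tan-sec}

All objects in this section are standard. We write $T_x$ for the tangent line to an irreducible cubic $C$ at a smooth point $x$. By B\'ezout's theorem, distinct points have distinct tangent lines. Intersecting $C$ with a polar conic shows that any point of the plane lies on at most six of the lines $T_x$.

For acnodal cubics we use \emph{isotropic coordinates}
$$(U:V:Z)=(X_1+iX_2:X_1-iX_2:iX_3),$$
where $(X_1:X_2:X_3)$ are real projective coordinates. For $p\in\C^\times$ let $E_p$ be the real cubic
$$ZUV=pU^3-\overline pV^3.$$
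Every acnodal cubic has this form in suitable isotropic coordinates: put the node at $(0:0:1)$ with tangents $UV=0$, and absorb the terms $U^2V$ and $UV^2$ into $Z$. The substitution $(U,V)\mapsto(cU,\overline cV)$ multiplies every parameter $p$ by the same factor $c^2/\overline c$, which can be any non-zero number.

The smooth points of $E_1$ are parametrised by
\begin{equation}\label{param}
\gamma(s):=(s^2:s:s^3-1),\qquad s\in\C^\times,
\end{equation}
and $\gamma(s)$ is real when $|s|=1$. The points with parameters $s_1,s_2,s_3$ are cut out by a line exactly when $s_1s_2s_3=1$. That line is
\begin{equation}\label{chord}
Z=e_1(s)U-e_2(s)V,
\end{equation}
where $e_j(s)$ is the $j$th elementary symmetric function of $s_1,s_2,s_3$.

Write $C\prec C'$ if $C$ is acnodal and, in every system of isotropic coordinates in which $C=E_p$, one has $C'=E_{p'}$ with $|p'|>|p|$. This relation is transitive and irreflexive.

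\begin{proposition}[Points on tangent lines]\label{tangent}
Let $C,C'$ be distinct real cubics, each smooth or acnodal. Let $X$ be a finite set of smooth real points of $C$, and let $f$ be an injection from $X$ to the smooth real points of $C'$ with $f(x)\in T_x$ for all $x$. Then either $C\prec C'$, or
\begin{equation}\label{expand}
|X+X|\,|f(X)+f(X)|\geq c|X|^{5/2},
\end{equation}
where $c>0$ is absolute and the sums are taken in the respective groups.
\end{proposition}

\begin{proof}
Let $G,G'$ be the groups of smooth complex points of $C,C'$. The set $\{(x,y)\in G\times G':y\in T_x\}$ is a curve of bounded degree, and both its projections have finite fibres. After losing a constant factor in $|X|$, we may assume that the graph of $f$ lies on one irreducible component $\Gamma$. We may also assume that $|X|$ is large, so that $\Gamma$ is defined over $\R$. Let $\lambda$ be the ratio, on $\Gamma$, of the real invariant differentials of $G'$ and $G$. This is a rational function of bounded degree.

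Suppose first that $\lambda$ is not constant. Cut each circle of smooth real points of $C$ and $C'$ at one point, and use integrals $\theta,\theta'$ of the differentials as coordinates on the resulting intervals. Remove from $\Gamma(\R)$ the points over the cuts, the singular points, the critical points of the projections, and the zeros of $d\lambda$. Only boundedly many points are removed. What remains is semialgebraic of bounded complexity, and so consists of boundedly many arcs. Each arc is a graph $\theta'=g(\theta)$ on which $g'=\lambda$ is strictly monotone.

Elekes, Nathanson and Ruzsa \cite{enr} proved that $|Y+Y|\,|g(Y)+g(Y)|\geq c'|Y|^{5/2}$ for every finite $Y\subset\R$ and every strictly convex or concave $g$, with $c'>0$ absolute. Apply this to the arc containing the most points of the graph of $f$. Lifting from a circle to an interval at most doubles the size of a sumset, so \eqref{expand} follows.

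Now suppose that $\lambda$ is constant. We show that $C\prec C'$.

\medskip
\emph{Reduction to a graph.} In the universal cover of $G\times G'$, a branch of $\Gamma$ lies in an affine line. So $\Gamma$ is stabilised by infinitely many translations, and is a coset of a connected one-dimensional algebraic subgroup. In particular, $G$ and $G'$ are both elliptic curves or both $\C^\times$.

The fibre of $\Gamma$ over $x$ is a coset $y+K$ of a fixed finite group $K$. It lies in $T_x$, so $|K|\leq3$. If $|K|=3$, collinearity would give $3y=0$ for all $y\in G'$, which is absurd. If $K=\{0,\sigma\}$ has order two, then $-2y-\sigma$ also lies on $T_x$, and depends only on $x$. So in all cases there is a map $\varphi\colon G\to G'$, an isogeny followed by a translation, with
$$\varphi(x)\in T_x\qquad\hbox{for all }x\in G.$$

Let $b$ be its degree. If the kernel of the isogeny had an element $\sigma$ of order two, the distinct lines $T_x$ and $T_{x+\sigma}$ would both contain $\varphi(x)$ and $-2x$. This would force $C'=C$. Hence $b$ is odd.

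\medskip
\emph{Smooth cubics.} The map $x\mapsto T_x$ pulls $\mathcal O(1)$ back to a line bundle of degree $6$, and $\varphi$ pulls it back to one of degree $3b$. If $\sigma\neq0$ is in the kernel, then $\varphi(x)$ is given by the nowhere vanishing cross product of $T_x$ and $T_{x+\sigma}$. This gives $3b=12$, which is impossible for odd $b$. Thus $b=1$.

The cross product of $x$ and $\varphi(x)$ is now $T_x$ multiplied by a section of a line bundle of degree $3+3-6=0$. This section is not identically zero, so it has no zeros, and $x$ and $\varphi(x)$ always span $T_x$. For local holomorphic lifts $\mathbf x,\mathbf y$ of these two points to $\C^3$, we can therefore write $d\mathbf x=\alpha\mathbf x+\beta\mathbf y$ with holomorphic one-forms $\alpha,\beta$. If $L$ is a non-zero linear form, then $d\log L(\mathbf x)-\alpha$ does not depend on the lifts. It is a meromorphic one-form on $C$ whose residues sum to $3$, contradicting the residue theorem.

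\medskip
\emph{Acnodal cubics.} Take any isotropic coordinates in which $C=E_p$, and rescale so that $p=1$. The coordinates $U,V,Z$ of $\varphi(\gamma(s))$ are polynomials of degree at most three in $s^b$. The values $s=0$ and $s=\infty$ both give the node of $C'$. By \eqref{chord},
\begin{equation}\label{tan-eq}
s^2Z=(2s^3+1)U-(s^4+2s)V.
\end{equation}
For a fixed point $(U:V:Z)$ this equation has at most four roots, so $b\in\{1,3\}$. If $b=3$, the three terms of \eqref{tan-eq} involve different exponents modulo $3$ and must all vanish. Hence $b=1$.

The coefficients of $s^0$ and $s^7$ in \eqref{tan-eq} show that the node of $C'$ lies on $U=0$ and on $V=0$. Thus $U$ and $V$ are linear combinations of $s$ and $s^2$. The coefficients of $s$ and $s^6$ then show that $U$ is a multiple of $s^2$ and $V$ is a multiple of $s$. As $C'$ is not a line, we obtain
$$\varphi(\gamma(s))=\big(us^2:s:(2u-1)s^3-(2-u)\big)$$
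for some $u\neq0$. So $C'$ has the equation $ZUV=p'U^3-q'V^3$, where $p'=(2u-1)/u^2$ and $q'=u(2-u)$.

Since $C'$ is real, $q'=\overline{p'}$. This reads
$$(u-1/\overline u)(2-u-1/\overline u)=0.$$
The second factor vanishes only at $u=1$, so $|u|=1$. Since $C'\neq C$ we have $u\neq1$, and hence $|p'|=|2u-1|>1$.
\end{proof}

\section{Main argument}\label{main-sec}

We return to the setting of Section \ref{ns-sec} and prove Theorem \ref{main-ns}. By transfer, $\prec$ is a strict partial order on $C_1,\dots,C_m$. Relabel the cubics so that $C_m$ is maximal.

\begin{lemma}[One cubic keeps its tangent pairs]\label{top}
For almost every $x\in A_m$ with $-2x\in A_m$, the pair $\{x,-2x\}$ is ordinary.
\end{lemma}

\begin{proof}
Suppose not. The line $T_x$ meets $C_m$ only at $x$ and $-2x$, and these coincide for $O(1)$ values of $x$. So $\gg n$ of the lines $T_x$ with $x\in A_m$ contain a point of $P\setminus C_m$. Each point is on at most six of these lines. By Lemma \ref{local}(i), there are $j<m$, a set $X\subseteq A_m$ of positive measure, and an injection $f\colon X\to A_j$ with $f(x)\in T_x$.

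Let $Y$ be any subset of positive measure of some $A_i$. By Lemmas \ref{pigeon} and \ref{local}(iii), $\gg n^2$ pairs from $Y$ have their sum in $-A_i$. The Balog--Szemer\'edi--Gowers theorem \cite[Section 2.5]{tv-book} then gives $Y'\subseteq Y$ with $|Y'|\gg n$ and $|Y'+Y'|\ll n$.

Apply this first to $X$, and then to the image under $f$ of the resulting subset. We may thus assume that $|X|\gg n$ while $|X+X|$ and $|f(X)+f(X)|$ are $O(n)$. Lemma \ref{wander} and Proposition \ref{tangent} now give $C_m\prec C_j$, contradicting maximality.
\end{proof}

There are only $O(n)$ tangent pairs, but avoiding them has a cost of order $n^2$.

\begin{lemma}[Sets without tangent pairs]\label{five}
Let $W$ be a finite subset of an abelian group in which $2x=0$ has at most four solutions. Suppose that $-2x\notin W$ for $E$ elements $x\in W$. Then at least $E|W|/8$ pairs $(x,y)\in W\times W$ have $-x-y\notin W$.
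\end{lemma}

\begin{proof}
Call such pairs \emph{bad}, and let $B$ be their number. Given $x,y,z\in W$ with $-2x\notin W$, put
$$a:=-x-y,\qquad b:=-x-z,\qquad c:=-y-z,\qquad d:=-a-b.$$
Since $-c-d=-2x$, one of $(x,y),(x,z),(y,z),(a,b),(c,d)$ lies in $W\times W$ and is bad.

A given bad pair occupies each of the first four positions for at most $|W|$ triples $(x,y,z)$. It occupies the last position for at most $4|W|$ triples, because it then determines $2x$ and $y+z$. Hence $E|W|^2\leq8B|W|$.
\end{proof}

We now build an ordinary clique greedily, as in Erd\H{o}s's proof of Tur\'an's theorem \cite{erdos-turan}, keeping track of the pairs between different parts in the manner of F\"uredi \cite{furedi}. Put $M:=r-10/9$, and rescale the measures to $\nu:=M\mu$ and $\nu^2:=M^2\mu^2$. Write $\NN(x):=\{y:(x,y)\in\NN\}$, and fix a standard $\eps>0$.

Start with $W_1:=P$. If $W_j$ has positive measure, let $i$ be the least index for which $W_j\cap A_i$ has positive measure. By Lemma \ref{local} and Fubini's theorem, we can choose $x_j\in W_j\cap A_i$ such that $\NN(x_j)\setminus A_i$ is null and
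\begin{equation}\label{greedy}
\nu(\NN(y)\cap W_j)\geq\nu(\NN(x_j)\cap W_j)-\eps
\end{equation}
for almost all $y\in W_j\cap A_i$. Set
$$V_j:=\NN(x_j)\cap W_j,\qquad W_{j+1}:=W_j\setminus V_j,\qquad v_j:=\nu(V_j).$$
Every point of $W_{j+1}$ forms an ordinary pair with each of $x_1,\dots,x_j$. So the process reaches a null set $W_{\ell+1}$ after $\ell\leq r-1$ steps, and $\sum_jv_j=M$. A step taken on one cubic removes only a null set from the others. Hence at least one step is taken on each cubic, and the last is taken on $C_m$.

Let $a_j$ and $c_j$ be the $\nu^2$-measures of $\NN\cap(V_j\times V_j)$ and $\NN\cap(V_j\times W_{j+1})$ respectively. Then $\nu^2(\NN)=\sum_j(a_j+2c_j)$. Integrating \eqref{greedy} over $V_j$ gives $a_j+c_j\geq v_j(v_j-\eps)$. Consequently
\begin{equation}\label{value}
2M-\nu^2(\NN)\leq\sum_{j=1}^\ell(2v_j-v_j^2)-\sum_{j=1}^\ell c_j+\eps M.
\end{equation}
Each term of the first sum is at most $1$. If $\ell\leq r-2$, then $m\leq r-2$ and the right-hand side of \eqref{value} is at most $M+\eps M$.

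Suppose instead that $\ell=r-1$. Then $W_\ell$ contains no ordinary pair at all, since such a pair would form an ordinary clique of size $r$ with $x_1,\dots,x_{r-2}$. In particular $V_\ell=W_\ell$, and the set $W:=W_\ell\cap A_m$ has measure $v_\ell>0$. Lemma \ref{top} shows that $-2x\notin W$ for almost every $x\in W$.

By Lemma \ref{five}, the pairs $(x,y)\in W\times W$ with $-x-y\notin W$ have $\nu^2$-measure at least $v_\ell^2/8$. For almost all of them, $x\neq y$ and, by Lemma \ref{local}(iii), $-x-y\in A_m\setminus W$. The injection $(x,y)\mapsto(-x-y,x)$ sends these pairs into $\NN\cap((P\setminus W_\ell)\times W_\ell)$. It follows that $A_m\setminus W$ has positive measure, and that
$$\sum_jc_j\geq v_\ell^2/8.$$
The first conclusion shows that at least two steps were taken on $C_m$, so again $m\leq r-2$. The second bounds the right-hand side of \eqref{value} by
$$r-2+2v_\ell-\tfrac98v_\ell^2+\eps M\leq r-2+\tfrac89+\eps M=M+\eps M.$$

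In both cases $m\leq r-2$ and $\nu^2(\NN)\geq M-\eps M$. Letting $\eps\to0$ gives $\mu^2(\NN)\geq1/M$. With Lemmas \ref{local} and \ref{wander}, this proves Theorem \ref{main-ns}, and hence Theorems \ref{main} and \ref{upper}.

\section{Sets with no four collinear points}\label{lower-sec}

We now prove Theorem \ref{lower}, working with standard objects and the coordinates of Section \ref{tan-sec}. Put $m:=r-3$. Let $\eta_0:=1$, and let $\eta_1,\dots,\eta_m$ be roots of unity whose orders are distinct primes, sufficiently large depending on $r$. Let $N$ be any odd multiple of $9$ and of these primes, and set
$$S:=\{e^{2\pi i(3h+1)/(3N)}:h\in\Z\}.$$
This set has $N$ elements. It is invariant under multiplication by each $\eta_j$, and $s,s'\in S$ implies $1/(ss')\in S$. Every element of $S$ has odd order divisible by $27$. Three numbers of modulus one with sum zero form an equilateral triangle, so
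\begin{equation}\label{nonzero}
s_1+s_2+s_3\neq0\quad\hbox{whenever }s_1,s_2,s_3\in S\hbox{ and }s_1s_2s_3=1.
\end{equation}

Write $D(\eta):=2\eta+\eta^{-2}$, and define
$$\gamma_j(s):=\left(\frac{3s^2}{D(\eta_j)}:\frac{3s}{D(1/\eta_j)}:s^3-1\right),\qquad B_j:=\gamma_j(S),\qquad P:=B_0\cup\dots\cup B_m.$$
Thus $\gamma_0$ is the map \eqref{param}, and $B_j$ is a real projective image of $B_0$. It lies on a cubic $E_{p_j}$ with $|p_j|=|D(\eta_j)|/3$. Since $|D(\eta_j)|^2=5+4\operatorname{Re}\eta_j^3$, these cubics are distinct.

By a \emph{chord} of $B_i$ we mean a line through two of its points. It cuts out parameters $s_1,s_2,s_3\in S$ with product $1$, two of which may coincide. By \eqref{chord}, it contains $\gamma_j(t)$ if and only if
\begin{equation}\label{incidence}
(t^3-1)D(\eta_j)D(1/\eta_j)=e_1(s)t^2D(\eta_i)D(1/\eta_j)-e_2(s)tD(1/\eta_i)D(\eta_j).
\end{equation}
When $j=0$, put $\zeta:=\eta_i^3$ and $x_a:=s_a\eta_i/t$. Then \eqref{incidence} becomes
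\begin{equation}\label{additive}
(1+2\zeta)e_1(x)-(2+\zeta)e_2(x)+3e_3(x)=3\zeta.
\end{equation}
With $u:=(1+2\zeta)/(2+\zeta)$, and provided $u\neq0,\infty$, this is equivalent to
\begin{equation}\label{product}
(u-x_1)(u-x_2)(u-x_3)=(u-1)^2(u-x_1x_2x_3).
\end{equation}
The last equation holds whenever $x_1=x_2=1$. We have therefore found that
\begin{equation}\label{blocked}
\hbox{the tangent to $E_{p_i}$ at $\gamma_i(s)$ passes through $\gamma_0(s\eta_i)\in B_0$, for all $s\in S$.}
\end{equation}

The construction has no continuous parameters, so unwanted collinearities cannot be removed by perturbation. We exclude them by deforming any such collinearity into an identity.

\begin{lemma}[Deforming roots of unity]\label{deform}
Fix finitely many algebraic subsets of $(\C^\times)^m\times(\C^\times)^d$, and suppose that $\eta_1,\dots,\eta_m$ have distinct, sufficiently large prime orders. Suppose that $(\eta,s)$ lies in one of these sets, and that the coordinates of $s$ are roots of unity. Then there are rational linear forms $L_1,\dots,L_d$ such that
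$$(\eta_1e^{z_1},\dots,\eta_me^{z_m},\ s_1e^{L_1(z)},\dots,s_de^{L_d(z)})$$
lies in the same set for every $z\in\C^m$.
\end{lemma}

\begin{proof}
By a theorem of Laurent \cite{laurent}, the torsion points of an algebraic subset of a torus lie on finitely many torsion translates of subtori contained in that subset. On each translate that does not project onto $(\C^\times)^m$, the first $m$ coordinates satisfy a fixed non-trivial relation $\prod_j\eta_j^{h_j}=1$. For large distinct prime orders, none of these finitely many relations holds. So $(\eta,s)$ lies on a translate whose projection is surjective. Choose a rational linear section of the induced map of Lie algebras.
\end{proof}

We apply this to the finitely many systems of equations in the next proof. They depend only on $r$, and not on $N$.

\begin{proposition}\label{nofour}
The sets $B_j$ have the following properties.
\begin{itemize}
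\item[(i)] If $j\neq0,i$, then no chord of $B_i$ meets $B_j$. In particular, the sets $B_j$ are disjoint.
\item[(ii)] If $i\neq0$, then no line through three points of $B_i$ meets $B_0$.
\item[(iii)] No line meets four of the sets $B_j$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Suppose that \eqref{incidence} holds. Deform the solution, varying only $z=z_j$, so that $s_a$ becomes $s_ae^{n_az}$ with rational exponents $n_1\geq n_2\geq n_3$. The function $D(\eta_je^z)$ vanishes when $e^{-3z}=-2\eta_j^3$. At all such $z$, equation \eqref{incidence} gives
$$s_1e^{n_1z}+s_2e^{n_2z}+s_3e^{n_3z}=0.$$
These values of $z$ form a progression with difference $2\pi i/3$. Three non-zero geometric progressions with sum zero have the same ratio, so the numbers $h:=(n_1-n_2)/3$ and $h':=(n_1-n_3)/3$ are integers, with $0\leq h\leq h'$. Thus
$$1+\frac{s_2}{s_1}(-2\eta_j^3)^h+\frac{s_3}{s_1}(-2\eta_j^3)^{h'}=0.$$
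Since $1/2$ is not an algebraic integer, $h=0$. By \eqref{nonzero}, $h'\neq0$. The triangle inequality now forces $h'=1$, $s_2=s_1$ and $s_3\eta_j^3=s_1$. Hence $s_1^3=\eta_j^3$, which is impossible because the order of $s_1$ is divisible by $27$.

(ii) Suppose otherwise. Deformation gives solutions of \eqref{additive} of the form
$$\zeta=\zeta_0\rho,\qquad x_a=\xi_a\rho^{n_a}\qquad(\rho>0),$$
where $|\zeta_0|=1$, the $n_a$ are rational, and $\xi_1,\xi_2,\xi_3$ are distinct roots of unity of odd order. By oddness and \eqref{nonzero}, no non-empty subsum of the $\xi_a$ vanishes. Let $\rho\to0$, so that $u\to1/2$. Note that $|1/2-\xi_a|\geq1/2$, with equality only if $\xi_a=1$.

If all the $n_a$ are positive, the leading coefficient on the left of \eqref{additive} is a subsum of the $\xi_a$. It must have modulus $3$, which contradicts distinctness.

If some $n_a$ is negative, the orders of growth of the two sides of \eqref{product} agree only if no $n_a$ is positive. The leading coefficients then give
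$$\prod_{a:\,n_a=0}|1/2-\xi_a|=1/4.$$
There are at most two factors, so two of the $\xi_a$ equal $1$, a contradiction.

If all the $n_a$ vanish, then \eqref{product} is a polynomial identity in $u$, and again two of the $\xi_a$ equal $1$.

In the remaining case we may assume that $0=n_1\leq n_2\leq n_3$ with $n_3>0$. The right side of \eqref{product} tends to $1/8$, and each factor on the left has limiting modulus at least $1/2$. So $x_1=1$. Equation \eqref{product} then reduces to $(1-x_2)(1-x_3)=0$, and distinctness fails once more.

(iii) Suppose that a line meets $B_h,B_i,B_j,B_l$, where the indices are distinct and $i,j,l\neq0$. Represent its four points by vectors of the form
$$\big(3t^2D(1/\eta),\ 3tD(\eta),\ (t^3-1)D(\eta)D(1/\eta)\big),$$
so that collinearity is the vanishing of all $3\times3$ minors. Deform this solution, varying only $z_i,z_j,z_l$. The parameter $t$ of the point of $B_h$ becomes $te^{L(z_i,z_j,z_l)}$ for some linear form $L$.

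Fix $z_i$ and $z_j$ with $D(\eta_ie^{z_i})=0$ and $D(\eta_j^{-1}e^{-z_j})=0$. The corresponding points become $(1:0:0)$ and $(0:1:0)$, so the line is $Z=0$. Hence $t^3e^{3L}=1$ for every $z_l$, and $L$ does not involve $z_l$. By symmetry $L=0$. Then $t^3=1$, which is impossible for $t\in S$.
\end{proof}

We can now verify the three assertions of Theorem \ref{lower}, with $n=|P|=(r-2)N$.

Suppose that a line contains four points of $P$. By (iii) it is a chord of some $B_i$, and by (i) all its points of $P$ lie in $B_i\cup B_0$. A cubic has at most three collinear points, so $i\neq0$ and the line meets $B_0$. By (ii) it contains only two points of $B_i$. It is therefore a chord of $B_0$ meeting $B_i$, contrary to (i). So no four points of $P$ are collinear.

For $i\neq0$, every chord of $B_i$ either contains three points of $B_i$, or is a tangent and contains a point of $B_0$ by \eqref{blocked}. Thus $B_i$ contains no ordinary pair. The ordinary pairs in $B_0$ have parameters $\{s,s^{-2}\}$. They form no triangle, because $s^9\neq1$ for $s\in S$. Hence $\omega(P)\leq m+2=r-1$.

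Finally, Raz, Sharir and de Zeeuw \cite[Theorem 6.1]{rsz} proved that three $N$-point sets on irreducible curves of bounded degree span $O(N^{11/6})$ collinear triples of distinct points, unless the union of the three curves is a line or a cubic. Our cubics are distinct, so all but $O_r(N^{11/6})$ of the pairs from different sets $B_j$ are ordinary. Therefore
$$t(P)\geq\binom{r-2}2N^2-O_r(N^{11/6})=\tau(r-2)n^2-O_r(n^{11/6}).$$
This proves Theorem \ref{lower}.

\begin{remark}\label{alln}
At the cost of one part, the restriction on $n$ can be dropped: for $r\geq5$ and all large $n$,
$$F_{r,k}(n)\geq\tau(r-3)n^2-O_r(n^{11/6}).$$
Apply the construction with $r-2$ in place of $r$, choosing an admissible $N=n/(r-3)+O_r(1)$. This gives a set $P'$ of $(r-4)N$ points with $\omega(P')\leq r-3$.

Put $N':=n-|P'|$. Let $P''\subset E_1$ be parametrised by the $N'$-th roots of unity, multiplied by $e^{2\pi i/(3N')}$ if $9$ divides $N'$. Only tangent pairs of $P''$ are ordinary, and no parameter has order $9$, so $\omega(P'')\leq2$. After a generic projective transformation of $P''$, every collinear triple of $P'\cup P''$ lies in one of the two sets. Their union has the required properties.
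\end{remark}

\end{document}
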